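\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}}
\newcommand{\case}[2]{\medskip\noindent\emph{Case #1. #2}}

\begin{document}

\title[Perfect $1$-factorizations of Cayley graphs of degree $4$]
{Perfect $1$-factorizations of Cayley graphs of degree $4$ on abelian groups}
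\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the octahedron is the only connected, non-bipartite Cayley graph of degree~$4$ on a finite abelian group that has a perfect $1$-factorization. (For circulant graphs, this was conjectured by S.~Herke and B.~Maenhaut.) A bipartite graph of degree~$4$ can have a perfect $1$-factorization only if its order~$n$ is congruent to~$2$ modulo~$4$. We show that this condition is sufficient for all but a proportion $n^{-1+o(1)}$ of the connected, bipartite circulant graphs of degree~$4$ and order~$n$, and we describe where the exceptions can lie.
\end{abstract}

\maketitle

\section{Introduction}

In a $1$-factorization of a graph, the union of any two of the $1$-factors is a collection of disjoint cycles. The factorization is \emph{perfect} if every such union is a hamiltonian cycle. (Other terminology is collected in \S\ref{PrelimSect}.) The study of these factorizations goes back to Kotzig \cite{Kotzig}. Herke and Maenhaut \cite{HM13} asked which circulant graphs of small degree have one, and gave the answer in degree~$3$.

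\begin{notation}
Suppose $s$ and~$t$ generate $\Z_n$, and $s,-s,t,-t$ are distinct. Then
\begin{itemize}
\item $\Circ(n;s,t)$ denotes the Cayley graph $\Cay\bigl(\Z_n;\{\pm s,\pm t\}\bigr)$, and
\item its \emph{width} is the least value of $|i|+|j|$ over all pairs of integers $(i,j)\neq(0,0)$ with $is+jt=0$ in~$\Z_n$.
\end{itemize}
Every connected circulant graph of degree~$4$ has this form.
\end{notation}

In degree~$4$, Herke and Maenhaut settled a large family of cases, and searched the graphs of order at most~$30$ by computer. The only non-bipartite example they found was the octahedron $K_{2,2,2}\cong\Circ(6;1,2)$.

\begin{conj}[Herke--Maenhaut \cite{HM13}]\label{HMconj}
No connected, non-bipartite circulant graph of degree~$4$ with more than six vertices has a perfect $1$-factorization.
\end{conj}

The conjecture has been verified for certain infinite families \cite{Herke,HM15}. We prove it, and allow the group to be any finite abelian group.

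\begin{thm}\label{nonbip}
Let $X$ be a connected, non-bipartite Cayley graph of degree~$4$ on a finite abelian group. Then $X$ has a perfect $1$-factorization if and only if $X\cong K_{2,2,2}$.
\end{thm}

For bipartite graphs there is a well-known obstruction (see \cite{Herke}).

\begin{obs}\label{parity}
If a bipartite graph of degree at least~$3$ has a perfect $1$-factorization, then its order~$n$ is congruent to~$2$ modulo~$4$. Indeed, regard three of the $1$-factors as bijections $\sigma_1,\sigma_2,\sigma_3$ from one side to the other. Then $\sigma_1\sigma_2^{-1}$, $\sigma_2\sigma_3^{-1}$ and $\sigma_3\sigma_1^{-1}$ are $(n/2)$-cycles whose product is the identity, so $n/2$ is odd.
\end{obs}

A bipartite graph $\Circ(n;s,t)$ has an obvious $1$-factorization, in which each even vertex~$v$ is matched to $v+s$, $v-s$, $v+t$ and $v-t$, respectively. It is perfect exactly when each of $2s$, $2t$, $s+t$ and $s-t$ generates $2\Z_n$, which never happens if $3\mid n$. Constructions for further classes are given in \cite{HM13,Herke}. On the other hand, some bipartite circulant graphs of degree~$4$ satisfy the condition of Observation~\ref{parity} and have no perfect $1$-factorization \cite{HM15}. Our second theorem shows that such graphs must be very special.

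\begin{thm}\label{bip}
For each $\varepsilon>0$, there is a constant~$C$ with the following property. If $X=\Circ(n;s,t)$ is bipartite, and $n\equiv2\pmod4$, then $X$ has a perfect $1$-factorization, except possibly when
\begin{enumerate}
\item the width of~$X$ is at most~$C$, or
\item one of $s+t$ and $s-t$ has order less than $n^\varepsilon$.
\end{enumerate}
\end{thm}

\begin{cor}\label{almostall}
Let $n\equiv2\pmod4$. Among the pairs $(s,t)$ for which $\Circ(n;s,t)$ is bipartite, the proportion for which it has no perfect $1$-factorization is at most $n^{-1+o(1)}$.
\end{cor}

The paper is arranged as follows. Section~\ref{PrelimSect} fixes notation and embeds the graphs in the torus. Section~\ref{NonbipSect} treats the non-bipartite graphs whose generating set has no involutions. Section~\ref{InvolSect} deals with involutions, and completes the proof of Theorem~\ref{nonbip}. Section~\ref{WallSect} constructs $1$-factorizations of the bipartite graphs, and gives an arithmetic condition that makes them perfect. Section~\ref{ArithSect} shows that the condition can be met, which proves Theorem~\ref{bip} and its corollary.

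\begin{rmk}
Theorem~\ref{bip} is not a complete classification: we do not decide which of the graphs in (1) and~(2) have a perfect $1$-factorization.
\end{rmk}

\section{Preliminaries}\label{PrelimSect}

Groups are written additively, and Cayley graphs are simple.

\begin{defn}\
\begin{itemize}
\item A \emph{coloring} of a graph~$X$ of degree~$4$ is a proper edge-coloring with the colors $1,2,3,4$.
\item $H_{ij}$ is the $2$-factor formed by the edges of colors $i$ and~$j$.
\item The coloring is \emph{perfect} if all six of the $H_{ij}$ are hamiltonian cycles.
\item A vector in a lattice~$M$ is \emph{primitive} if it does not belong to $\ell M$ for any prime~$\ell$.
\end{itemize}
\end{defn}

\begin{notation}\label{torus}
Suppose $X=\Cay\bigl(G;\{\pm s,\pm t\}\bigr)$ is connected and of degree~$4$, where $G$ is abelian of order~$n$. Let
$$\Lambda=\{\,(i,j)\in\Z^2\mid is+jt=0\,\}.$$
Then $X$ is the quotient of the square grid~$\Z^2$ by~$\Lambda$, so it is embedded in the torus $\R^2/\Lambda$, and each face is bounded by a $4$-cycle. We call $(i,j)$ \emph{even} or \emph{odd} according to the parity of $i+j$. Thus $X$ is bipartite if and only if every element of~$\Lambda$ is even.

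We identify colorings of~$X$ with $\Lambda$-periodic colorings of the grid. The \emph{class} of an oriented closed curve on the torus is the element of~$\Lambda$ that joins the two ends of a lift of the curve.
\end{notation}

\begin{lem}[{see \cite[Chap.~2]{Rolfsen}}]\label{curves}
A simple closed curve on the torus either
\begin{enumerate}
\item has class~$0$, and bounds a disc whose complement is connected and contains closed curves of every class, or
\item has nonzero class, and does not separate the torus.
\end{enumerate}
Disjoint curves of the second kind have the same class, up to sign.
\end{lem}

\section{The non-bipartite graphs without involutions}\label{NonbipSect}

In this section, we prove Conjecture~\ref{HMconj}. We use the height function of a coloring of the square grid, which comes from statistical mechanics \cite{KondevHenley}. The point is that an odd translation negates this function, and this confines it to a very small range. Passing to a bipartite cover of the torus, in order to restrict the hamiltonian cycles of~$X$, is a device that appears in \cite[\S9]{MMM}.

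\begin{assump}
In this section,
\begin{itemize}
\item $X$ is as in Notation~\ref{torus},
\item $\lambda_0$ is an odd element of~$\Lambda$, and
\item $X$ has been given a perfect coloring.
\end{itemize}
\end{assump}

\begin{defn}
Let $\phi_i$ be the function on the oriented edges of the grid that sends one unit along each edge of color~$i$, from its even end to its odd end. Then $\phi_i-\phi_j$ is a flow. Hence there is a real-valued function $h_{ij}$ on the faces of the grid, such that the value of $\phi_i-\phi_j$ on each oriented edge is
$$h_{ij}(\text{face on its left})-h_{ij}(\text{face on its right}).$$
This determines $h_{ij}$ up to an additive constant. Translation by~$\lambda_0$ negates $\phi_i-\phi_j$, so $h_{ij}(F+\lambda_0)+h_{ij}(F)$ does not depend on the face~$F$. We choose the unique constant for which
\begin{equation}\label{anti}
h_{ij}(F+\lambda_0)=-h_{ij}(F).
\end{equation}
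By uniqueness, $h_{ij}+h_{jk}=h_{ik}$.
\end{defn}

\begin{lem}\label{heights}
For $i\neq j$, either
\begin{enumerate}
\item $|h_{ij}|=1/2$ on every face, or
\item $H_{ij}$ bounds a disc, $|h_{ij}|=1$ on the faces that project into this disc, and $h_{ij}=0$ on all other faces.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=h_{ij}$. If $\lambda\in\Lambda$ is even, then $h(F+\lambda)=h(F)+c$ for some constant~$c$. Computing $h(F+\lambda+\lambda_0)$ in two ways gives $-h(F)-c=-h(F)+c$, so $c=0$. Together with \eqref{anti}, this shows that $|h|$ is well defined on the faces of the torus. It is constant on each component of the complement of~$H_{ij}$, and $h$ changes by~$\pm1$ across a lift of~$H_{ij}$.

If $H_{ij}$ does not separate the torus, it follows that $|h|=1/2$. Otherwise, $H_{ij}$ bounds a disc, and there is a curve of class~$\lambda_0$ outside the disc. Since $h$ is constant along a lift of this curve, \eqref{anti} shows that $h=0$ outside the disc. Therefore $|h|=1$ inside.
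\end{proof}

\begin{prop}\label{n=6}
We have $n=6$.
\end{prop}

\begin{proof}
Since $X$ is simple, of degree~$4$, and of even order, we have $n\ge6$.

\step{1}{We may assume that $H_{12}$ bounds a disc~$D$, and that every edge in the interior of~$D$ has color~$3$.}
The function $h=h_{12}+h_{34}$ changes by~$\pm1$ across every edge. Since $\lambda_0$ is odd, the number $h(F)-h(F+\lambda_0)=2h(F)$ is an odd integer. So exactly one of $h_{12}$ and $h_{34}$ is integer-valued, say~$h_{12}$. By Lemma~\ref{heights}, $H_{12}$ bounds a disc~$D$.

Since $h_{14}-h_{13}=h_{34}$ is not integer-valued, we may assume that $h_{14}$ is not (by interchanging $3$ and~$4$). Then neither is $h_{24}=h_{14}-h_{12}$. Hence $|h_{14}|=|h_{24}|=1/2$. On a lift of~$D$, the difference $h_{14}-h_{24}=h_{12}$ is constant, and equal to~$\pm1$, so $h_{14}=h_{12}/2$ is also constant there. But $h_{14}$ changes across each edge of color~$4$. So no such edge lies in~$D$.

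\step{2}{$H_{12}$ has length~$6$.}
Every vertex lies on the boundary of~$D$, so the faces in~$D$ are obtained by cutting an $n$-gon along chords. These chords have color~$3$, so no two share a vertex. As in any dissection of a polygon, some face has just one chord $pq$ among its sides. We may assume that its other three sides have colors $1,2,1$, in order. Let $pp'$ and $qq'$ be the edges of color~$2$ at $p$ and~$q$. There are no other chords at $p$ or~$q$, so the face on the other side of~$pq$ is $p'pqq'$. If $p'q'$ were a chord, then the boundary of this face would be a $4$-cycle in~$H_{23}$. Therefore $p'q'$ belongs to~$H_{12}$, and closes it up after six edges.
\end{proof}

\section{Generating sets that contain involutions}\label{InvolSect}

A \emph{M\"obius ladder} is a graph $\Cay\bigl(\Z_{2m};\{\pm1,m\}\bigr)$ with $m\ge2$, and the \emph{prism} over a graph is its cartesian product with~$K_2$.

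\begin{obs}[{Morris--Morris--Moulton \cite[Obs.~3.2]{MMM}}]\label{noinvols}
A connected Cayley graph of degree~$4$ on an abelian group of even order is either isomorphic to a graph as in Notation~\ref{torus}, or is the prism over a M\"obius ladder.
\end{obs}

\begin{lem}\label{mobius}
The prism over a M\"obius ladder has no perfect coloring.
\end{lem}

\begin{proof}
Suppose $X=\Cay\bigl(\Z_{2m}\times\Z_2;\{\pm(1,0),(m,0),(0,1)\}\bigr)$ has a perfect coloring. If $m$ is odd, then $X$ is bipartite of order~$4m$, contrary to Observation~\ref{parity}. So $m$ is even.

For $i\in\Z_m$, let $Q_i$ be the $4$-cycle on $\{i,i+m\}\times\Z_2$, and let $E_i$ consist of the four edges from $v$ to $v+(1,0)$ with $v\in Q_i$. The graph $X-E_i$ is connected and bipartite, and each edge of~$E_i$ forms a cycle of odd length $m+1$ with a path in $X-E_i$. So every hamiltonian cycle has an even number of edges in~$E_i$. This means that the four colors occur in~$E_i$ with the same parity. Also, each color occurs an even number of times in $E_{i-1}\cup E_i$, since this is the set of edges leaving~$Q_i$. Thus there are two cases.

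\case{1}{Assume every $E_i$ has one edge of each color.}
Then so does each~$Q_i$. Write $Q_i=v_0v_1v_2v_3$, and let $c_j$ be the color of $v_jv_{j+1}$. The two edges that leave~$Q_i$ at~$v_j$ have colors $c_{j+1}$ and~$c_{j+2}$. If the edge of~$E_i$ at~$v_j$ has color~$c_{j+2}$, then the one at~$v_{j+1}$ must have color~$c_{j+3}$. So one of $E_{i-1}$ and~$E_i$ has color $c_{j+1}$ at~$v_j$ for all~$j$, and the other has color~$c_{j+2}$ at~$v_j$ for all~$j$. In particular, their colors appear in the same cyclic order around~$Q_i$. After $m$ steps, however, we return to~$Q_0$ by the translation $(m,0)$, which reverses the direction of~$Q_0$. This is a contradiction.

\case{2}{Assume each color occurs an even number of times in every~$E_i$.}
Then each $E_i$ has at most two colors. Any two of these sets together have at least three colors, because their union is an edge cut. If $E\in\{E_{i-1},E_i\}$ has exactly two colors $x$ and~$y$, let us say that $Q_i$ \emph{caps} $x$ in~$E$ if the two edges of color~$x$ in~$E$ are joined by an edge of~$Q_i$ of color~$y$. No color is capped at both ends of~$E$, for that would give a $4$-cycle in~$H_{xy}$.

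Suppose $E_{i-1}\cup E_i$ has only three colors, say $1,2,3$. Then two opposite edges of~$Q_i$ have color~$4$, and the other two have different colors, say $2$ and~$3$. The edges leaving~$Q_i$ have colors $1,3$ at each end of the edge of color~$2$, and colors $1,2$ at each end of the edge of color~$3$. The two leaving edges of color~$2$ belong to the same one of $E_{i-1}$ and~$E_i$, and so do the two of color~$3$. It follows that
\begin{itemize}
\item $Q_i$ caps a color in each of $E_{i-1}$ and~$E_i$ that has two colors, and
\item the colors of all edges meeting~$Q_i$ are preserved by the translation $z_i\in\{(m,0),(0,1)\}$ that reverses the edges of~$Q_i$ of colors $2$ and~$3$.
\end{itemize}
If, instead, $E_{i-1}\cup E_i$ has four colors, then $Q_i$ has one edge of each color, and caps both colors in~$E_i$. This is impossible, since $Q_{i+1}$ caps at least one of them, whichever kind it is.

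So $z_i$ is defined for all~$i$. We have $z_i=z_{i+1}$ whenever $E_i$ has two colors, and at most one $E_i$ has a single color. Hence all of the~$z_i$ are equal to one translation~$z$, which preserves the coloring. An automorphism of a cycle reverses at most two of its edges, but $z$ reverses $2m$ edges of $X=H_{12}\cup H_{34}$. So $m=2$, and $X$ is the prism over~$K_4$. Each color occurs an even number of times on the four edges between the two copies of~$K_4$, so two colors do not occur there at all. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonbip}]
If $X$ has a perfect $1$-factorization, then it has six vertices, by \ref{noinvols}, \ref{mobius} and~\ref{n=6}. So it is the complement of a perfect matching in~$K_6$, that is, $X\cong K_{2,2,2}$. Conversely, deleting one factor from a $1$-factorization of~$K_6$ leaves a $1$-factorization of~$K_{2,2,2}$. It is perfect, because a simple graph on six vertices does not contain two disjoint even cycles.
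\end{proof}

\section{Some colorings of the bipartite graphs}\label{WallSect}

In this section, we alter the obvious coloring of a bipartite graph by interchanging colors along a network of zigzag paths. The network has the shape of a honeycomb in the sense of Knutson and Tao \cite{KnutsonTao}, and, as in their work, it is described by attaching one coordinate to each of its edges.

\begin{assump}
In this section, $X$ is as in Notation~\ref{torus} and is bipartite. We let $N=n/2$.
\end{assump}

\begin{notation}\label{coords}
Let $e_1,e_2,e_3$ be the standard basis of~$\R^3$. Subscripts that involve $i$ or~$k$ in the formulas below are read in $\{1,2,3\}$, modulo~$3$.
\begin{itemize}
\item A point of~$\Z^3$ is \emph{black} if its coordinates sum to~$0$, and \emph{white} if they sum to~$1$.
\item $Y$ is the graph that joins each black point~$u$ to $u+e_k$, for $k=1,2,3$. We say that this edge has \emph{direction}~$k$.
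\item $L$ is the lattice of black points, and $\Pi$ is the plane that it spans. The orthogonal projection of~$Y$ to~$\Pi$ is the regular hexagonal tiling with side $\sqrt{2/3}$.
\item $r_k=e_{k+1}-e_{k+2}$. Thus $r_1+r_2+r_3=0$, and $r_1,r_2$ is a basis of~$L$.
\item $[\,\cdot\,,\cdot\,]$ is the area form on~$\Pi$ with $[r_1,r_2]=1$.
\item $e_*=e_1-e_2+e_3$.
\end{itemize}
The linear map that takes $e_1,e_2,e_3$ to $(1,0),(0,1),(-1,0)$ takes $e_*$ to $(0,-1)$. It maps the black points bijectively to the even points of~$\Z^2$, and the white points to the odd ones. We use it to identify the square grid with the graph obtained from~$Y$ by joining each black point~$u$ to $u+e_*$. Then $\Lambda$ is a sublattice of index~$N$ in~$L$, and we let
$$M=\tfrac1N\Lambda\supseteq L .$$
\end{notation}

\begin{defn}
For $\tau=(\tau_1,\tau_2,\tau_3)$ in the open cube $(9,11)^3$, define a linear map $B=B_\tau$ of~$\R^3$ by
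$$Be_k=e_{k+1}+\tau_kr_k .$$
It preserves the sum of the coordinates, so it preserves~$\Pi$. Let $\Delta=\det(B|_\Pi)$. We will see that $\Delta>0$. Let $\Omega$ be the set of all of the maps
$$g_\tau=\Id+\Delta^{-1}B|_\Pi .$$
\end{defn}

\begin{lem}\label{Omega}\
\begin{enumerate}
\item If $x'$ is the projection of $x\in\R^3$ to~$\Pi$, then $|Bx|\ge18|x'|-\sqrt3\,|x|$.
\item $\Delta>0$, and $\Omega$ is a nonempty, bounded, open subset of $\SL(\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $B_0=B_{(10,10,10)}$ fixes $(1,1,1)$, and acts on~$\Pi$ as a rotation followed by a dilation by $\sqrt{331}>18$. The map $e_k\mapsto r_k$ has norm~$\sqrt3$, so $B-B_0$ has norm at most~$\sqrt3$.

(2) By~(1), $\Delta$ is bounded away from~$0$, and by continuity it is positive. Since $B$ has trace~$0$, and acts trivially on $\R^3/\Pi$, we have $\tr(B|_\Pi)=-1$. Hence $\det g_\tau=1-\Delta^{-1}+\Delta^{-1}=1$.

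If $\sum_k\delta_kx_kr_k=0$ for all $x\in\Pi$, then $\delta_1x_1=\delta_2x_2=\delta_3x_3$ on~$\Pi$, so $\delta=0$. Thus $\tau\mapsto B_\tau|_\Pi$ is injective, and its image is open in the $3$-dimensional affine space of maps of trace~$-1$. Finally, $B\mapsto\Id+B/\det B$ is a homeomorphism from the invertible maps of~$\Pi$ of trace~$-1$ onto $\{\,g\in\SL(\Pi)\mid\tr g\neq2\,\}$, with inverse $g\mapsto(g-\Id)/(2-\tr g)$.
\end{proof}

\begin{prop}\label{walls}
Suppose
\begin{itemize}
\item $g\in\Omega$,
\item the vectors $x_i=gr_i$ belong to~$M$, for $i=1,2,3$, and
\item the difference of any two of the four vectors
$$y_1=x_1,\qquad y_2=x_2+2r_1,\qquad y_3=x_3-2r_3,\qquad y_4=0$$
is primitive in~$M$.
\end{itemize}
Then $X$ has a perfect coloring.
\end{prop}

\begin{proof}
Write $g=g_\tau$ and $B=B_\tau$, and let $\Lambda'=(B|_\Pi)^{-1}\Lambda$. For $\lambda\in\Lambda$ and $x\in L$, we have
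$$[B^{-1}\lambda,x]=[\lambda,\Delta^{-1}Bx]=[\lambda,gx-x]\in[\Lambda,M]=\Z .$$
So $\Lambda'$ is a sublattice of~$L$. Its index is $\nu=N/\Delta$.

\step{1}{There is a map~$\Phi$ from the vertices of~$Y$ to the vertices of~$Y$, such that
\begin{enumerate}
\item[(a)] $\Phi$ takes black points to black points, and white points to white points,
\item[(b)] $|\Phi(u)-Bu|\le\sqrt3$, and $\Phi(u+\mu)=\Phi(u)+B\mu$ for $\mu\in\Lambda'$, and
\item[(c)] for each black point~$u$, we have $\Phi(u+e_k)-\Phi(u)=e_{k+1}+m_k(u)\,r_k$, where $m_k(u)$ is a positive integer whose average over $u\in L/\Lambda'$ is~$\tau_k$.
\end{enumerate}}

If $f$ is an edge of direction~$k$, then the $k$th coordinate of $Bu$ is the same at both ends~$u$ of~$f$. Call it $\theta(f)$. The sum of~$\theta$ over the three edges at a vertex is $0$ or~$1$. So the fractional part of~$\theta$ is a function from the edges of the finite bipartite multigraph $Y/\Lambda'$ to $[0,1]$ that has an integer sum at each vertex. The incidence matrix of a bipartite multigraph is totally unimodular \cite[Chap.~18]{Schrijver}, so some $\{0,1\}$-valued function has the same sums. Hence there is a $\Lambda'$-periodic function~$\delta$ on the edges of~$Y$, such that $|\delta|\le1$, the sum of~$\delta$ at each vertex is~$0$, and $\theta+\delta$ is integer-valued.

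Let $\delta_k(u)$ be the value of~$\delta$ on the edge of direction~$k$ at~$u$, and put
$$\Phi(u)=Bu+\bigl(\delta_1(u),\delta_2(u),\delta_3(u)\bigr).$$
Then (a) and~(b) hold. The vector in~(c) has coordinate sum~$1$ and $k$th coordinate~$0$, so it has the stated form, with
$$m_k(u)=\tau_k+\delta_{k+2}(u)-\delta_{k+2}(u+e_k)>7 .$$
As $u$ runs over $L/\Lambda'$, each of the last two terms runs over the values of~$\delta$ on all edges of direction $k+2$ in $Y/\Lambda'$. So they cancel in the average.

\medskip
For a black point~$u$, consider the path in~$Y$ from $\Phi(u)$ to $\Phi(u+e_k)$ whose $2m_k(u)+1$ steps are
$$e_{k+1},\ -e_{k+2},\ e_{k+1},\ \ldots,\ -e_{k+2},\ e_{k+1}.$$
We call it a \emph{$k$-wall}, and call its two ends \emph{junctions}.

\step{2}{The walls form a subdivision of~$Y$.}
First consider the three walls that start at $\Phi(u)$, where $u$ is black. If $v$ is any other vertex of the $k$-wall, then the only positive coordinate of $v-\Phi(u)$ is coordinate $k+1$. So these walls meet only at~$\Phi(u)$. The same argument, with signs reversed, applies if $u$ is white.

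Now take two disjoint edges of~$Y$, regarded as segments in~$\R^3$. If $x$ joins a point of one to a point of the other, then $|x'|\ge\sqrt{2/3}$ and $|x|\le|x'|+1/\sqrt3$, so $|Bx|>12$ by Lemma~\ref{Omega}. Each vertex of a wall is within distance~$1$ of the segment joining the ends of that wall, and hence within $1+\sqrt3$ of the image under~$B$ of the corresponding edge. So the two walls are disjoint.

\step{3}{Definition of the coloring.}
Give color~$4$ to each edge from~$u$ to $u+e_*$, and color~$i$ to each edge of direction~$i$. Then interchange the colors $k+1$ and $k+2$ on every $k$-wall. At a vertex of~$Y$, the resulting map from directions to colors is
\begin{itemize}
\item the identity, if the vertex is not on a wall,
\item a transposition, if the vertex is interior to a wall, and
\item $i\mapsto i+1$, if the vertex is a junction.
\end{itemize}
So we have a proper coloring, which is $\Lambda$-periodic by~(b). Note that the permutation $i\mapsto i-1$ does not occur.

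For $i<j$, we orient~$H_{ij}$ so that color~$i$ goes from black to white, and color~$j$ goes from white to black.

\step{4}{The classes of the cycles of~$H_{ij}$ add up to $N(y_i-y_j)$.}
The sum of the classes is $v_i-v_j$, where $v_i$ is the sum of the $N$ vectors, from black to white, of the edges of color~$i$ in~$X$. Clearly $v_4=Ne_*$. For $i\le3$, it follows from~(c) that $\nu(\tau_{i+1}+1)$ edges of color~$i$ have direction $i-1$ (these are on the $(i+1)$-walls), and $\nu\tau_{i-1}$ have direction $i+1$ (on the $(i-1)$-walls). The others have direction~$i$. Hence
\begin{align*}
v_i&=Ne_i+\nu\bigl((\tau_{i+1}+1)(e_{i-1}-e_i)+\tau_{i-1}(e_{i+1}-e_i)\bigr)\\
&=Ne_i+\nu Br_i=N(e_i+x_i-r_i).
\end{align*}
For $i=1,2,3$, the vector $e_i-e_*-r_i$ is $0$, $2r_1$, $-2r_3$, respectively. So $v_i-v_4=Ny_i$.

\step{5}{Every cycle of~$H_{ij}$ has nonzero class.}
If $j=4$, then, in the coordinates of~$\Z^2$, the displacement from one black vertex to the next is $(1,1)$, $(0,2)$ or $(-1,1)$. So the class of each cycle has positive second coordinate.

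Suppose $j\le3$. A cycle of class~$0$ lifts to a simple closed polygon in the hexagonal tiling of~$\Pi$. This polygon turns through $\pm60^\circ$ at each vertex, and through $\pm360^\circ$ in all. So, for each of the six pairs of neighboring unit directions, it has a vertex at which it turns from one to the other. These six pairs are given by the projections of $\{e_p,-e_q\}$, with $p\neq q$. At such a vertex, the edge of direction~$p$ has color~$i$, and the edge of direction~$q$ has color~$j$. Thus all six permutations occur, contrary to Step~3.

\step{6}{All cycles of~$H_{ij}$ have the same class.}
By Step~5 and Lemma~\ref{curves}, the classes agree up to sign. If $j=4$, then the signs agree, by the positivity just noted. For the other pairs, we work in $Y/\Lambda$, embedded in the torus $\Pi/\Lambda$. By permuting the subscripts cyclically, it suffices to treat~$H_{12}$.

Take a cycle of $Y/\Lambda'$ whose edges have directions $2$ and~$3$ alternately. The corresponding walls form a cycle~$Z$ in $Y/\Lambda$. Orient it so that its $2$-walls go from black to white, and push it slightly to the left, to obtain a closed curve~$\gamma$. This curve crosses only the edges that leave~$Z$ on the left. The edge that leaves~$Z$ at a junction, or at an interior vertex of a $3$-wall, has color~$3$. The edge that leaves at an interior vertex of a $2$-wall has color~$2$. It points along~$e_2$ if the vertex is black, and along~$-e_2$ if it is white. Every $2$-wall advances along~$r_2$, which is perpendicular to~$e_2$. So the edges of color~$2$ on the left of~$Z$ are either all at black vertices or all at white vertices.

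Therefore $\gamma$ crosses $H_{12}$ at least once, and all of the crossings have the same sign, say positive. So every cycle of~$H_{12}$ has nonnegative intersection number with~$\gamma$, and one has positive intersection number. No cycle can have the class opposite to that one.

\medskip
By Steps 4 and~6, the vector $N(y_i-y_j)$ is the number of cycles of~$H_{ij}$ times an element of~$\Lambda$. It is primitive in $\Lambda=NM$, so there is only one cycle.
\end{proof}

\section{The proof of Theorem~\ref{bip}}\label{ArithSect}

It remains to find a map~$g$ as in Proposition~\ref{walls}. This amounts to finding an integer matrix of determinant~$N$ in a prescribed region, subject to six coprimality conditions.

\begin{assump}
In this section,
\begin{itemize}
\item $0<\varepsilon\le1/10$ (which is no loss of generality),
\item $X=\Circ(n;s,t)$ is bipartite, and $N=n/2$ is odd,
\item $s+t$ and $s-t$ both have order at least $n^\varepsilon$, and
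\item the width~$w$ of~$X$ is sufficiently large in terms of~$\varepsilon$.
\end{itemize}
Implied constants depend only on~$\varepsilon$, and $o(1)$ refers to the limit $w\to\infty$.
\end{assump}

\begin{notation}
Choose $\lambda=(i,j)\in\Lambda$ with $|i|+|j|=w$. By interchanging $s$ and~$t$, we may assume $j\neq0$. Let $W=N/w$. Minkowski's theorem gives $w^2\le2n$, so $W\gg w$.

The vector $\mu_1=\lambda/N$ is primitive in~$M$. Extend it to a basis $\mu_1,\mu_2$ of~$M$, such that $[\mu_1,\mu_2]=1/N$, and the component of~$\mu_2$ along~$\mu_1$ has length at most~$|\mu_1|$. Then
\begin{equation}\label{reduced}
|W\mu_1|\ll1,\qquad |w\mu_2|\ll1,\qquad [W\mu_1,w\mu_2]=1 .
\end{equation}
From now on, coordinates are taken in the basis $\mu_1,\mu_2$. By \eqref{reduced}, a vector of bounded length has first coordinate $O(W)$ and second coordinate~$O(w)$.

We look for vectors $x_1=(a,c)$ and $x_2=(b,d)$ in~$M$ with
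$$ad-bc=N,$$
so that the map $g$ with $gr_1=x_1$ and $gr_2=x_2$ is in $\SL(\Pi)$. The vectors that need to be primitive are $x_1$ and the five \emph{test vectors}
\begin{gather*}
x_2+2r_1,\qquad x_1+x_2+2r_3,\qquad -x_1+x_2+2r_1,\\
2x_1+x_2+2r_3,\qquad x_1+2x_2-2r_2 .
\end{gather*}
We write a test vector as $f=(f_1,f_2)=\alpha_1x_1+\alpha_2x_2+\beta$. In each case, $\gcd(\alpha_1,\alpha_2)=1$, $\alpha_2\in\{1,2\}$, and $\beta=(\beta_1,\beta_2)$ is $\pm2r_i$ for some~$i$. Since $N$ is odd, neither $x_1$ nor any test vector can be divisible by~$2$.
\end{notation}

We need four lemmas. The first deals with the condition $g\in\Omega$, and the second with the primes $3$ and~$5$.

\begin{lem}\label{box}
There is an absolute constant $\kappa>0$ with the following property. After negating $\mu_1$ and~$\mu_2$ if necessary, there are intervals $I,J,K$ of lengths $\kappa W,\kappa w,\kappa w$, such that
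\begin{itemize}
\item $K\subseteq[\kappa w,w/\kappa]$, and
\item $g\in\Omega$ whenever $a\in I$, $d\in J$, $c\in K$ and $ad-bc=N$.
\end{itemize}
\end{lem}

\begin{proof}
Regard $\Omega$ as a subset of $\SL_2(\R)$, by using the basis $r_1,r_2$. Then $g\in\Omega$ if and only if
$$\begin{pmatrix}a/W&b/W\\c/w&d/w\end{pmatrix}\in U\Omega ,$$
where $U$ expresses $r_1,r_2$ in the basis $W\mu_1,w\mu_2$. By \eqref{reduced}, $U$ lies in a fixed compact subset of $\SL_2(\R)$. For each $U_0$ in this subset, the open set $U_0\Omega$ contains a matrix whose lower left entry is nonzero. Near that matrix, the entries other than the upper right one are coordinates on $\SL_2(\R)$. A small closed cube in these coordinates is contained in $U\Omega$ for all $U$ near~$U_0$. The conclusion follows by compactness.
\end{proof}

\begin{lem}\label{local}
There are integers $a_0,c_0,d_0$, with $\gcd(c_0,15)=1$, such that if $ad-bc=N$ and $(a,c,d)\equiv(a_0,c_0,d_0)\pmod{15}$, then no test vector is divisible by $3$ or~$5$.
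\end{lem}

\begin{proof}
Let $\ell\in\{3,5\}$, and work in $M/\ell M$. When $c\neq0$, the entry~$b$ is determined by $a,c,d$. So it suffices to find $x_1,x_2$ with determinant~$N$, such that $c\neq0$ and $y_1,y_2,y_3,y_4$ are distinct.

If $\ell\nmid N$, then $r_1$ and~$r_3$ are linearly independent. Each of the choices $(x_1,x_2)=(r_1,r_2)$ and $(x_1,x_2)=(-r_3,-r_1)$ has determinant~$N$, and gives
$$\{y_1,y_2,y_3,y_4\}=\{r_1,\ r_1-r_3,\ -r_3,\ 0\}.$$
At least one of the two choices has $c\neq0$.

Suppose $\ell\mid N$. The group $L/\Lambda$ is a subgroup of~$\Z_n$, so it is cyclic. Hence $M/L\cong\Lambda/NL$ is cyclic of order~$N$, and the image of~$L$ in $M/\ell M$ is a line. In particular, $r_1$ and~$r_3$ are not both zero. Choose $x_1$ outside this line, with $c\neq0$.
\begin{itemize}
\item If $r_1\neq0$, let $x_2=0$. The four vectors are $x_1$, $2r_1$, $-x_1-2r_3$, $0$.
\item If $r_3\neq0$, let $x_2=-x_1$. The four vectors are $x_1$, $-x_1+2r_1$, $-2r_3$, $0$.
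\end{itemize}
In either case they are distinct, and the determinant is~$0$.
\end{proof}

The other two lemmas are standard; see \cite{Shparlinski} for a survey of estimates like the first. We use $\omega(R)$ for the number of prime divisors of~$R$, and recall that if $0<|R|\le w^{O(1)}$, then $\omega(R)\ll\log w/\log\log w$, and $R$ has $w^{o(1)}$ divisors.

\begin{lem}\label{hyperbola}
Suppose $c\in K$ is a prime that does not divide~$N$, and $1\le q\le w^{1/5}$. Then the number of integer pairs $(a,d)\in I\times J$ that lie in a prescribed class modulo~$q$, and satisfy $ad\equiv N\pmod c$, is
$$\bigl(1+o(1)\bigr)\frac{\kappa^2N}{cq^2},$$
uniformly in $c$, $q$ and the class.
\end{lem}

\begin{proof}
Weil's bound \cite[Chap.~11]{IK} states that
$$\Bigl|\sum_{a\in\Z_c^*}\exp\bigl(2\pi\sqrt{-1}\,(\xi a+\eta Na^{-1})/c\bigr)\Bigr|\le2\sqrt c,$$
unless $\xi\equiv\eta\equiv0\pmod c$. For an arithmetic progression with difference~$q$ and at most $c$ terms, the Fourier coefficients of its indicator function on~$\Z_c$ have absolute sum $O(\log c)$. So, for two such progressions $P$ and~$P'$, the number of solutions in $P\times P'$ is $|P|\,|P'|/c+O(\sqrt c\log^2c)$. The given range splits into $O(W/w)$ sets of this form. Hence the total is $\kappa^2N/(cq^2)+O(Ww^{-1/2}\log^2w)$, and the first term is $\gg Ww^{-2/5}$.
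\end{proof}

\begin{lem}\label{sieve}
Suppose $0<|R|\le w^{O(1)}$, and at most six residue classes are forbidden modulo each prime $\ell\ge7$ that divides~$R$. Then any interval of length $T\gg\sqrt w$ contains at least $w^{1/2-o(1)}$ integers that are not forbidden.
\end{lem}

\begin{proof}
By inclusion-exclusion, the number is at least $7^{-\omega(R)}T-7^{\omega(R)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
By Proposition~\ref{walls} and Lemma~\ref{box}, it suffices to find integers $a\in I$, $d\in J$, $c\in K$ and~$b$, with $ad-bc=N$, such that $x_1$ and all five test vectors are primitive.

\case{1}{Assume $w<n^\varepsilon$.}
In the square grid, $r_1,r_2,r_3$ are the vectors $(1,1)$, $(-2,0)$, $(1,-1)$. The relation~$\lambda$ is not parallel to~$r_2$, by its choice. It is not parallel to $r_1$ or~$r_3$, for then $s+t$ or $s-t$ would have order less than~$n^\varepsilon$. So, in the basis $\mu_1,\mu_2$, the second coordinates of $r_1,r_2,r_3$ are nonzero. Let $\rho$ be their product, so $0<|\rho|\ll w^3$.

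Choose $e$ with $\sqrt w\le2^e<2\sqrt w$. By the prime number theorem for arithmetic progressions, there is a prime $p\asymp\sqrt w$, such that $c=2^ep$ belongs to~$K$ and $c\equiv c_0\pmod{15}$. Let $k=\gcd(p,N)$ and $c'=c/k$, so $\gcd(c',N)=1$. Next, choose an odd integer~$d'$, such that $d=kd'$ belongs to~$J$, and
\begin{itemize}
\item $d\equiv d_0\pmod{15}$ and $p\nmid d'$,
\item for each test vector, no prime $\ell\ge7$ divides both $\rho$ and $\alpha_1c'+\alpha_2d'$, and
\item for each test vector, $f_2=\alpha_1c+\alpha_2d+\beta_2$ is nonzero.
\end{itemize}
This is possible by Lemma~\ref{sieve}, applied with $R=p\rho$ to a progression of difference~$30$. (The last condition excludes at most five values.)

Now $\gcd(c',d')=1$, so the solutions of $ad'-bc'=N/k$ with $a\equiv a_0\pmod{15}$ have the form
$$(a,b)=(a_1,b_1)+15j\,(c',d'),\qquad j\in\Z .$$
They all satisfy $ad-bc=N$ and $\gcd(a,c')=1$. The condition $a\in I$ confines~$j$ to an interval of length $\gg W/w\ge w$.

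If $k=1$, then $x_1$ is primitive. If $k=p$, then $x_1$ is primitive unless $j$ lies in one particular class modulo~$p$. Suppose a prime $\ell\ge7$ divides the second coordinate~$f_2$ of a test vector. Then $\ell\nmid\alpha_1c'+\alpha_2d'$, for otherwise $\ell$ would also divide~$\beta_2$, and hence~$\rho$. So $\ell$ divides~$f_1$ for only one class of~$j$ modulo~$\ell$. Apply Lemma~\ref{sieve} once more, taking $R$ to be the product of~$p$ and the five numbers~$f_2$. Together with Lemma~\ref{local}, it provides a value of~$j$ for which all six vectors are primitive.

\case{2}{Assume $w\ge n^\varepsilon$.}
Then $N\le w^{O(1)}$, so only $O(1)$ primes in~$K$ divide~$N$. Thus there are $\gg w/\log w$ primes $c\in K$ with $c\equiv c_0\pmod{15}$ and $c\nmid N$. By a \emph{candidate}, we mean an integer solution of $ad-bc=N$ in which $c$ is one of these primes, $a\in I$, and $d\in J$. For a candidate, $c\nmid a$, so $x_1$ is primitive.

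\step{1}{There are at least $Nw^{-1/100-o(1)}$ candidates for which no test vector is divisible by a prime $\ell\le w^{1/10}$.}
Fix~$c$. Let $z=(\log w)/400$, and let $q$ be the product of the odd primes up to~$z$, so $q\le4^z\le w^{1/200}$. For a prime $\ell\ge7$, only five classes of~$d$ modulo~$\ell$ can make some $f_2$ divisible by~$\ell$. From this and Lemma~\ref{local}, we obtain a class of $(a,d)$ modulo~$q$ in which no test vector is divisible by a prime $\ell\le z$. By Lemma~\ref{hyperbola}, this class contains $(1+o(1))\kappa^2N/(cq^2)$ candidates with the given~$c$.

Let $z<\ell\le w^{1/10}$. If $\ell$ divides a test vector~$f$, then it divides both $f_2$ and $af_2-cf_1$. That is,
\begin{equation}\label{congs}
\alpha_1c+\alpha_2d+\beta_2\equiv0\quad\text{and}\quad\alpha_2N+a\beta_2-c\beta_1\equiv0\pmod\ell .
\end{equation}
Let $R_f=\beta_2$ if $\beta_2\neq0$. Otherwise let $R_f=\alpha_2N-c\beta_1$, which is nonzero because $c\nmid2N$. Let $R$ be the product of the five numbers~$R_f$, so $0<|R|\le w^{O(1)}$. The system \eqref{congs} has at most $\ell$ solutions $(a,d)$ modulo~$\ell$, and at most one if $\ell\nmid R$. By Lemma~\ref{hyperbola}, with modulus~$q\ell$, the proportion of our candidates that are lost to all of these primes is at most
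$$\bigl(1+o(1)\bigr)\Bigl(\sum_{\ell>z}\frac5{\ell^2}+\frac{5\,\omega(R)}z\Bigr)=o(1).$$
Summing over~$c$ leaves $\gg N/(q^2\log w)$ candidates, as desired.

\step{2}{There are at most $Nw^{-1/20+o(1)}$ candidates for which some test vector is divisible by a prime $\ell>w^{1/10}$.}
Consider one of the five test vectors~$f$. Let $u=f-\beta=\alpha_1x_1+\alpha_2x_2$, and let $k$ be the greatest common divisor of the coordinates of~$u$. Fix integers $\alpha_1',\alpha_2'$ with $\alpha_1\alpha_2'-\alpha_2\alpha_1'=1$, and let $u'=\alpha_1'x_1+\alpha_2'x_2$. The pair $(u,u')$ determines the candidate, and has determinant~$N$. So $k\mid N$.

First we count all candidates with $k>w^{1/20}$. There are $w^{o(1)}$ choices of~$k$, and $O(w)$ choices of~$c$. Since $k$ is odd and divides $\alpha_1c+\alpha_2d$, there are then $O(w^{19/20})$ choices of~$d$. Finally, there are $O(W/w)$ choices of~$a$. The total is at most $Nw^{-1/20+o(1)}$.

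Now suppose $k\le w^{1/20}$. Because $\Omega$ is a bounded subset of $\SL(\Pi)$, we have $|u|\gg1$ and $|u|,|u'|\ll1$. For a given~$u$, the solutions $u'\in M$ of $[u,u']=1$ are spaced $|u|/k$ apart along a line. Hence each value of~$f$ arises from $O(w^{1/20})$ candidates. We have $f_1\ll W$ and $f_2\ll w$. There are $O(W)$ values of~$f$ with $f_2=0$. If $f_2\neq0$, then any prime~$\ell$ that divides~$f$ satisfies $\ell\ll w\ll W$, and there are $O(Ww/\ell^2)$ such values of~$f$ for each~$\ell$. So the number of candidates in question is
$$\ll w^{1/20}\Bigl(W+\sum_{\ell>w^{1/10}}\frac N{\ell^2}\Bigr)\ll Nw^{-1/20}.$$

\medskip
Since $w$ is large, Steps 1 and~2 leave a candidate for which all of the test vectors are primitive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{almostall}]
The number of pairs of odd residues that generate~$\Z_n$ is $N^2\prod_{\ell\mid N}(1-\ell^{-2})\gg n^2$, and all but $O(n)$ of them give a bipartite graph of degree~$4$. By Theorem~\ref{bip}, if this graph has no perfect $1$-factorization, then $is+jt=0$ for some $i,j$ with
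$$0<|i|+|j|\le T=\max\{C,2n^\varepsilon\}.$$
There are $O(T^2)$ such relations, and each is satisfied by $n\gcd(i,j,n)\le nT$ pairs $(s,t)$. So the proportion is $O(n^{-1+3\varepsilon})$, for every $\varepsilon>0$.
\end{proof}

\end{document}
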